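\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We classify the valuations on positroids and determine the topology of the poset of weighted non-crossing partitions. We prove that the group spanned by the indicator functions of positroid polytopes has a basis indexed by marked non-crossing alternating forests. We show that the poset of weighted non-crossing partitions is homotopy Cohen--Macaulay, and that its top Betti number is a Narayana number. The boundaries of positroid polytopes generate its homology, and they satisfy exactly the linear relations that the polytopes satisfy almost everywhere. This answers a question left open by Ardila, Rinc\'on, and Williams. Finally, we show that the number of independent valuations on positroids on $[n]$ is the $n$th moment of $1+Z$, where $Z$ has the free exponential law. For arbitrary matroids, the same statement holds with the classical exponential law.
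\end{abstract}

\title[Positroids, valuations, and weighted non-crossing partitions]{Positroids, valuations, and weighted non-crossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{positroid} is a matroid on $[n]$ having a real representing matrix with no negative maximal minor. Positroids index the cells of the totally nonnegative Grassmannian \cite{Pos}. Ardila, Rinc\'on, and Williams \cite{ARW} showed that the face poset of the polytope of a rank $d$ positroid embeds in a poset $NC_n^d$ of \emph{weighted non-crossing partitions}. Every connected positroid of rank $d$ therefore gives an $(n-2)$-sphere inside one common simplicial complex. At the end of \cite[Section 9]{ARW} they left open the problem of understanding how these spheres fit together.

We solve this problem by classifying the \emph{valuations} on positroids, that is, the functions which respect all linear relations among the indicator functions of positroid polytopes. Examples include the volume, the Ehrhart polynomial, and the Tutte polynomial \cite{AFR, FS}. Particular valuations have been studied closely on positroids; for instance, Li and Shao \cite{LS} recently proved Ehrhart positivity. For the class of all matroids, the valuations were classified by Derksen and Fink \cite{DF}, who showed that Schubert matroids form a basis; see also \cite{EHL}. Their basis uses all $n!$ orders of the ground set, so it does not give a basis for positroids.

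Our first main result, Theorem \ref{th:basis}, provides one. It says that the indicator function of any positroid polytope is a unique integer combination of matching polytopes of non-crossing alternating forests. Thus a valuation may be prescribed freely on these forests, and is determined by its values there. While there are about $e\cdot n!$ positroids on $[n]$, their polytopes span a group of rank only $(4+2\sqrt2)^{n+o(n)}$.

Our second main result describes the spheres. In Theorems \ref{th:CM} and \ref{th:betti} we prove that $NC_n^d\cup\{\widehat0\}$ is homotopy Cohen--Macaulay, and that its proper part has the homotopy type of a wedge of
\[
a(n,d)=\frac1{n-1}\binom{n-1}{d-1}\binom{n-1}{d}
\]
spheres of dimension $n-2$. In Theorem \ref{th:spheres} we show that the positroid spheres generate the integral homology, and that those coming from alternating trees form a basis. Moreover, a combination of positroid spheres vanishes in homology if and only if the same combination of polytopes vanishes almost everywhere.

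These results have consequences for positroid tilings, which are studied in connection with the $m=2$ amplituhedron \cite{LPW, PSW}. Whether a list of positroid polytopes tiles the hypersimplex can be tested on its alcoves, whose number is Eulerian \cite{PSW}. Corollary \ref{cor:test} shows that $a(n,d)<4^n$ test points are enough. Theorem \ref{th:tiles} shows that all linear relations among tiles come from the two ways of cutting an octahedron into two positroid pyramids.

We also find a link with free probability. By \cite{DF}, the number of independent valuations on matroids on $[n]$ is the $n$th moment of $1+\Exp(1)$, and the classical cumulants count those that vanish on disconnected matroids. Theorem \ref{th:free} says that passing from matroids to positroids replaces the exponential law by its free analogue, and classical cumulants by free cumulants.

Our proofs use several known ideas: the alternating trees of Gelfand, Graev, and Postnikov \cite{GGP}, the cone decompositions of Brion, Lawrence, and Varchenko \cite{Bri, BHS}, and the flag functionals of Hadwiger \cite{Had}. The closest topological results are those of Gonz\'alez D'Le\'on and Wachs \cite{GW}, who treated a poset of weighted partitions with different weights and no non-crossing condition, and of Zoque \cite{Zoq} and Kenny \cite{Ken}, who found homology bases for the unweighted lattice $NC_n$. All our results concern linear relations. They do not settle nonlinear questions such as the $h^*$-unimodality conjecture of \cite{DHK}, which to our knowledge remains open for positroids.

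The paper is organized as follows. Section \ref{sec:prelim} recalls what we need about positroids. Section \ref{sec:forests} introduces the positroids of alternating forests. In Section \ref{sec:cones} we expand positroid polytopes into cones, and in Section \ref{sec:val} we deduce the basis theorem. Section \ref{sec:top} computes the homotopy type of $NC_n^d$, and Section \ref{sec:spheres} treats the positroid spheres. Section \ref{sec:tiles} gives the relations among tiles, and Section \ref{sec:free} contains the enumeration and its interpretation in free probability.

\section{Positroids and their polytopes}\label{sec:prelim}

For $x\in\RR^n$ and $S\subseteq[n]$ we write $x(S)=\sum_{i\in S}x_i$ and $e_S=\sum_{i\in S}e_i$. Let $H_d$ be the hyperplane $x([n])=d$, and let $\Delta_{d,n}=H_d\cap[0,1]^n$ be the hypersimplex. We write $[X]$ for the indicator function of a set $X\subseteq\RR^n$.

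The \emph{polytope} $\Gamma_M$ of a matroid $M$ on $[n]$ is the convex hull of the points $e_B$, as $B$ ranges over the bases. Its edges correspond to the basis exchanges \cite{GGMS}. Its affine span is given by the equations $x(S)=r_M(S)$, one for each connected component $S$ of $M$.

We place $1,\dots,n$ in order around a circle. A \emph{cyclic interval} is a set of consecutive points. A partition of $[n]$ is \emph{non-crossing} if the convex hulls of its blocks are disjoint. These partitions form a lattice $NC_n$ under refinement, in which $\pi$ has rank $n-|\pi|$.

\begin{theorem}[{\cite[Proposition 5.6, Corollary 5.7, Theorem 7.6]{ARW}}]\label{th:ARW}
\leavevmode
\begin{enumerate}
\item A rank $d$ matroid $M$ on $[n]$ is a positroid exactly when $\Gamma_M$ is cut out of $H_d$ by inequalities $x(I)\le a_I$ for cyclic intervals $I$. One may then take $a_I=r_M(I)$.
\item The nonempty faces of a positroid polytope are positroid polytopes.
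\item The components of a positroid form a non-crossing partition. A direct sum of connected positroids on the blocks of a non-crossing partition is a positroid.
\end{enumerate}
\end{theorem}

Lower bounds on $x(I)$ may also be used in (1), because the complement of a cyclic interval is a cyclic interval.

\begin{definition}
The elements of $NC_n^d$ are the pairs $(\pi,w)$, where $\pi\in NC_n$ and $w$ assigns to each block $S$ an integer $0\le w(S)\le|S|$, with total $d$. We set $(\pi,w)\le(\sigma,w')$ if $\pi$ refines $\sigma$ and the weight of each block of $\sigma$ is the sum of the weights of the blocks of $\pi$ inside it. The one-block partition is the maximum $\widehat1$. We write $X_n^d$ for the order complex of $NC_n^d-\{\widehat1\}$.
\end{definition}

The pair $(\pi,w)$ determines, and is determined by, the affine space
\[
L(\pi,w)=\{x\in\RR^n \mid x(S)=w(S)\text{ for all }S\in\pi\}.
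\]

\begin{theorem}[{\cite[Theorem 9.3]{ARW}}]\label{th:embed}
Let $M$ be a rank $d$ positroid on $[n]$. Each nonempty face of $\Gamma_M$ has affine span $L(\pi,w)$ for some $(\pi,w)\in NC_n^d$. This identifies the poset of nonempty faces with an induced subposet of $NC_n^d$.
\end{theorem}

When $M$ is connected and $n\ge2$, the barycentric subdivision of $\partial\Gamma_M$ thus becomes a subcomplex of $X_n^d$. We call it the \emph{positroid sphere} of $M$.

\begin{definition}
Let $\PP_n^d$ be the abelian group of functions spanned by the $[\Gamma_M]$, for the rank $d$ positroids $M$ on $[n]$. A function from these positroids to an abelian group is a \emph{valuation} if it has the form $M\mapsto\phi([\Gamma_M])$ for a homomorphism $\phi$ defined on $\PP_n^d$. A valuation is \emph{additive} if it vanishes on disconnected positroids. For $n\ge 2$, let $\VV_n^d$ be the quotient of $\PP_n^d$ by the functions that vanish almost everywhere on $H_d$.
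\end{definition}

This is the notion that Derksen and Fink \cite{DF} call strongly valuative.

We will twice use the following formula of Speicher.

\begin{theorem}[\cite{Spe}]\label{th:speicher}
Suppose that $m_n=\sum_{\pi\in NC_n}\prod_{S\in\pi}\kappa_{|S|}$ for all $n\ge1$. Then the series $m(x)=1+\sum m_nx^n$ and $\kappa(u)=1+\sum\kappa_nu^n$ satisfy $\kappa(x\,m(x))=m(x)$.
\end{theorem}

\section{Alternating forests and their positroids}\label{sec:forests}

An \emph{arc} $i\to j$ is an ordered pair of distinct elements of $[n]$, with \emph{tail} $i$ and \emph{head} $j$. It is \emph{increasing} if $i<j$ and \emph{decreasing} otherwise. We draw it as a chord of the circle, and we identify it with the vector $e_i-e_j$. Two arcs \emph{cross} if they have four distinct endpoints and their chords meet. For a set $R$ of arcs, put
\[
C(R)=\Big\{\sum_{\alpha\in R}s_\alpha\alpha \;\Big|\; s_\alpha\ge0\Big\},
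\qquad
C^\circ(R)=\Big\{\sum_{\alpha\in R}s_\alpha\alpha \;\Big|\; s_\alpha>0\Big\},
\]
with $C(\emptyset)=C^\circ(\emptyset)=\{0\}$. A set of arcs is linearly independent exactly when it is a forest. For a forest $F$, the cone $C(F)$ is the disjoint union of the $C^\circ(G)$ with $G\subseteq F$. Hence
\begin{equation}\label{eq:ie}
[C^\circ(F)]=\sum_{G\subseteq F}(-1)^{|F-G|}[C(G)].
\end{equation}

We will use the following consequence of planarity. In a graph with no crossing arcs, two paths whose endpoints alternate around the circle must share a vertex. In particular, the components of such a graph form a non-crossing partition.

\begin{definition}
An \emph{alternating forest} is a set $F$ of increasing arcs such that no two of them cross and no vertex is both a head and a tail. It is an \emph{alternating tree} if it connects all the vertices. A \emph{marked forest} is a pair $(B,F)$, where $F$ is an alternating forest and $B\subseteq[n]$ contains all the heads of $F$ and none of its tails.
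\end{definition}

Note that our alternating forests are non-crossing by definition. The next lemma justifies the word ``forest.'' It goes back to \cite{GGP}, and we include the short proof.

\begin{lemma}\label{lem:disjoint}
A vector $v$ has at most one expression $v=\sum_{\alpha\in F}s_\alpha\alpha$ with $F$ an alternating forest and all $s_\alpha>0$. Consequently alternating forests are linearly independent, and their cones $C^\circ(F)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
In such an expression the tails are the positive coordinates of $v$ and the heads are the negative ones. If $v=0$ then $F$ is empty. Otherwise there are $i<j$ with $v_i>0>v_j$ and $v_k=0$ for $i<k<j$. Let $s$ be the coefficient of $i\to j$, taken to be $0$ if this arc is absent. If $s<\min(v_i,-v_j)$, then $F$ has arcs $i\to j'$ and $i'\to j$ with $j'>j$ and $i'<i$, and these cross. So $s=\min(v_i,-v_j)$ is determined by $v$. Removing this arc leaves a vector with fewer nonzero coordinates, and we conclude by induction.
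\end{proof}

\begin{lemma}\label{lem:trees}
Let $n\ge2$. Every alternating tree on $[n]$ contains the arc $1\to n$. The number of alternating trees on $[n]$ with $d$ heads is the Narayana number $a(n,d)$, and the series $A=\sum_{n\ge2}\sum_d a(n,d)t^du^n$ satisfies
\begin{equation}\label{eq:A}
A=(u+A)(tu+A).
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the largest neighbor of $1$. No arc goes from $\{1,\dots,j\}$ to a vertex beyond $j$: its tail cannot be $1$, it cannot be the head $j$, and any other tail would create a crossing. So $j=n$.

Deleting $1\to n$ leaves two components. They do not cross, so they are $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$ for some $k$. The first is a single tail or carries an alternating tree, and the second is a single head or carries an alternating tree. Every such pair occurs. Hence the generating function $A$ of alternating trees satisfies \eqref{eq:A}. Writing $A=tuN$ gives
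\begin{equation}\label{eq:N}
N=u(1+N)(1+tN),
\end{equation}
and by Lagrange inversion the coefficient of $t^{d-1}u^{n-1}$ in $N$ is $a(n,d)$.
\end{proof}

Equation \eqref{eq:A} has only one power series solution divisible by $u^2$.

\begin{definition}
For a marked forest $(B,F)$, let
\[
\Gamma_{B,F}=(e_B+C(F))\cap[0,1]^n .
\]
If $T$ is an alternating tree and $n\ge2$, its only marking is its set of heads $B(T)$, and we write $\Gamma_T=\Gamma_{B(T),T}$.
\end{definition}

\begin{proposition}\label{prop:forest}
The polytope $\Gamma_{B,F}$ is the polytope of a positroid whose components are those of $F$. Its bases are obtained from $B$ by choosing a matching in $F$ and replacing the heads of the matching by its tails.
\end{proposition}

\begin{proof}
In the coordinates $s_\alpha$, the polytope is given by $s_\alpha\ge0$ and by the condition that the $s_\alpha$ at each vertex add up to at most $1$. Since $F$ is bipartite, this is the convex hull of the matchings of $F$.

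Consider the matrix with rows indexed by $B$ and columns by $[n]$ which has the identity in the columns $B$, a $1$ in position $(j,i)$ for each arc $i\to j$, and zeros elsewhere. A forest has at most one perfect matching, so no cancellation occurs in the maximal minors. The bases of this matrix are therefore the sets in the statement, and $\Gamma_{B,F}$ is a matroid polytope.

Suppose first that $F$ is a tree. Then $\Gamma_{B,F}$ has dimension $n-1$, so the matroid is connected. For $\alpha\in F$, let $I_\alpha$ be the component of $F-\{\alpha\}$ containing the tail of $\alpha$. It is a block of a two-block non-crossing partition, so it is a cyclic interval. Since $s_\alpha=x(I_\alpha)-|B\cap I_\alpha|$, Theorem \ref{th:ARW}(1) shows that the matroid is a positroid. In general $\Gamma_{B,F}$ is the product of the polytopes of the components of $F$, and Theorem \ref{th:ARW}(3) applies.
\end{proof}

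Define the \emph{height} of $x\in\RR^n$ by $\hgt(x)=\sum_i i\,x_i$, and put $\hgt(B)=\hgt(e_B)$. Increasing arcs have negative height. So for an alternating forest $F$, the apex $v$ is the unique highest point of $v+C(F)$.

\section{Positroid polytopes and non-crossing cones}\label{sec:cones}

Let $\WW_n$ be the group spanned by the functions $[v+C^\circ(F)]$, where $v\in\ZZ^n$ and $F$ is an alternating forest. In this section we show that $\WW_n$ contains every positroid polytope.

\begin{definition}
A set $R$ of arcs is \emph{closed under uncrossing} if, whenever it contains two crossing arcs $i\to j$ and $k\to l$, it also contains $i\to l$ and $k\to j$.
\end{definition}

The following lemma is a version of the non-crossing triangulations of root polytopes in \cite{GGP, Mes}.

\begin{lemma}\label{lem:triang}
If $R$ is closed under uncrossing, then $C(R)$ is a disjoint union of cones $C^\circ(F)$, where each $F\subseteq R$ is a forest with no crossing arcs. If in addition $R$ is transitive and consists of increasing arcs, then each $F$ may be taken to be an alternating forest.
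\end{lemma}

\begin{proof}
Let the cost $\ell_{ij}$ of $i\to j$ be the length of its chord. We have
\begin{equation}\label{eq:cost}
\ell_{il}+\ell_{kj}<\ell_{ij}+\ell_{kl}
\qquad\text{and}\qquad
\ell_{ik}<\ell_{ij}+\ell_{jk},
\end{equation}
the first when $i\to j$ and $k\to l$ cross, and the second for distinct $i,j,k$. Perturb the costs so that they are linearly independent over $\QQ$, are still positive, and still satisfy \eqref{eq:cost}.

Each $v\in C(R)$ has an expression $v=\sum_{\alpha\in R}s_\alpha\alpha$ with $s\ge0$ of least total cost. Its support is a forest. Indeed, an integer linear relation among the arcs in the support would have nonzero cost, and adding a small multiple of it with the right sign would lower the cost of $s$. The cheapest expression is unique, because the average of two of them would be a cheapest expression with dependent support.

Let $s$ be a cheapest expression, with support $F$, and let $s'$ be any positive vector with the same support. Then $s'$ is also the cheapest expression of the vector it represents. For if $s''$ were cheaper, then $s+\varepsilon(s''-s')$ would improve on $s$ for small $\varepsilon>0$. It follows that the cones $C^\circ(F)$, over the supports $F$ that occur, partition $C(R)$.

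By the first inequality in \eqref{eq:cost}, no such $F$ has crossing arcs. If $R$ is transitive and increasing, the second inequality shows that no such $F$ contains a path $i\to j\to k$.
\end{proof}

For a basis $B$ of a matroid $M$, let $R_B$ be the set of arcs $i\to j$ such that $i\notin B$, $j\in B$, and $B-\{j\}\cup\{i\}$ is a basis. These are the directions of the edges leaving $e_B$, so the tangent cone of $\Gamma_M$ at $e_B$ is $e_B+C(R_B)$.

\begin{lemma}\label{lem:uncross}
If $M$ is a positroid, then $R_B$ is closed under uncrossing.
\end{lemma}

\begin{proof}
Let $i\to j$ and $k\to l$ be crossing arcs of $R_B$. Suppose that the $0/1$ vector $e_B+e_i-e_l$ is not in $\Gamma_M$. By Theorem \ref{th:ARW}(1) there is a cyclic interval $I$ with $|B\cap I|=r_M(I)$, $i\in I$, and $l\notin I$. Since $e_B+e_i-e_j\in\Gamma_M$ we have $j\in I$, and since $e_B+e_k-e_l\in\Gamma_M$ we have $k\notin I$. So $I$ contains both ends of one chord and neither end of the other, which is impossible. Hence $i\to l$ lies in $R_B$, and by symmetry so does $k\to j$.
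\end{proof}

\begin{proposition}\label{prop:cones}
For every positroid $M$ on $[n]$ we have $[\Gamma_M]\in\WW_n$.
\end{proposition}

\begin{proof}
We first show that $[v+C^\circ(G)]\in\WW_n$ whenever $v\in\ZZ^n$ and $G$ is a forest of increasing arcs with no crossings. Let $R$ be the set of arcs $i\to j$ such that $G$ has a directed path from $i$ to $j$. Then $C(R)=C(G)$, and $R$ is transitive and increasing. If two arcs of $R$ cross, the corresponding paths share a vertex and we can exchange their final segments. So $R$ is closed under uncrossing. Lemma \ref{lem:triang} gives $[v+C(G)]\in\WW_n$. The same holds for all subforests of $G$, and the claim follows from \eqref{eq:ie}.

Now let $B$ be a basis of $M$. By Lemmas \ref{lem:triang} and \ref{lem:uncross}, the cone $C(R_B)$ is the disjoint union of the $C^\circ(F)$ for $F$ in some family $\FF_B$ of forests with no crossings. Let $F^-$ be the set of decreasing arcs of $F$, and put
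\[
K(F)=\Big\{\sum_{\alpha\in F}s_\alpha\alpha \;\Big|\; s_\alpha\le0\text{ for }\alpha\in F^-,\ s_\alpha>0\text{ for }\alpha\notin F^-\Big\}.
\]
We claim the following identity, which is of Lawrence--Varchenko type:
\begin{equation}\label{eq:LV}
[\Gamma_M]=\sum_B\sum_{F\in\FF_B}(-1)^{|F^-|}\,[e_B+K(F)].
\end{equation}

Brion's theorem \cite{Bri, BHS} says that the generating function of the lattice points of a lattice polytope is the sum of the rational generating functions of the lattice points of its vertex tangent cones. A lattice point in the span of a forest has integer coefficients in the arcs of that forest. So for each positive integer $m$,
\[
\sum_{p\in m\Gamma_M\cap\ZZ^n}z^p=\sum_B\sum_{F\in\FF_B}z^{me_B}\prod_{\alpha\in F}\frac{z^\alpha}{1-z^\alpha}.
\]
In the region $0<|z_1|<\dots<|z_n|$, the factor $z^\alpha/(1-z^\alpha)$ expands as $\sum_{s>0}z^{s\alpha}$ if $\alpha$ is increasing, and as $-\sum_{s\le0}z^{s\alpha}$ if $\alpha$ is decreasing. Comparing Laurent coefficients proves \eqref{eq:LV} on $\frac1m\ZZ^n$, and hence on $\QQ^n$. Both sides are constant on the cells of a rational hyperplane arrangement, so \eqref{eq:LV} holds everywhere.

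Finally, $K(F)$ is a disjoint union of cones $C^\circ(G)$, where each $G$ is a subforest of the forest obtained by reversing the arcs of $F^-$. By the first paragraph, every term of \eqref{eq:LV} lies in $\WW_n$.
\end{proof}

\section{Valuations on positroids}\label{sec:val}

\begin{theorem}\label{th:basis}
The functions $[\Gamma_{B,F}]$, for the marked forests $(B,F)$ on $[n]$ with $|B|=d$, form a $\ZZ$-basis of $\PP_n^d$. Hence every function from these marked forests to an abelian group extends uniquely to a valuation on rank $d$ positroids. Moreover, $\PP_n^d$ consists of all the elements of $\WW_n$ that vanish outside $\Delta_{d,n}$.
\end{theorem}

\begin{proof}
Put $\Gamma^\circ_{B,F}=(e_B+C^\circ(F))\cap[0,1]^n$. By \eqref{eq:ie}, the functions $[\Gamma^\circ_{B,F}]$ and $[\Gamma_{B,F}]$ are related by a unitriangular integer matrix. Let $\WW'$ be the group of elements of $\WW_n$ vanishing outside $\Delta_{d,n}$. By Propositions \ref{prop:forest} and \ref{prop:cones} we have $[\Gamma^\circ_{B,F}]\in\PP_n^d\subseteq\WW'$. It is therefore enough to show that the $[\Gamma^\circ_{B,F}]$ form a basis of $\WW'$.

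To see that they are independent, take a nontrivial combination and choose a set $B$ of largest height that occurs in it. The closed sets $\Gamma_{B',F}$ that occur with $B'\ne B$ do not contain $e_B$. So near $e_B$ only the terms with marking $B$ contribute. Their supports are disjoint by Lemma \ref{lem:disjoint}, and each has $e_B$ in its closure. Hence the combination is nonzero.

To see that they span, take a nonzero $f\in\WW'$ and write
\[
f=\sum_{v,F}c_{v,F}\,[v+C^\circ(F)].
\]
Let $h$ be the largest height of a point $v$ for which some $c_{v,F}\neq 0$, and call such points of height $h$ the \emph{peaks}. As before, near a peak $v$ only the terms with apex $v$ contribute, and their supports are disjoint. So if $c_{v,F}\ne0$, then $f$ is nonzero at all points of $v+C^\circ(F)$ close to $v$. This has two consequences. First, the integer $h=h(f)$ is the supremum of the height on the support of $f$. Second, these points lie in $\Delta_{d,n}$. This forces $v=e_B$ with $|B|=d$, where $B$ contains all the heads of $F$ and none of its tails. Thus $(B,F)$ is a marked forest.

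Now let
\[
g=f-\sum_{\text{peaks }e_B}\ \sum_F c_{e_B,F}\,[\Gamma^\circ_{B,F}]\ \in\ \WW'.
\]
The function $g$ vanishes near every peak. Its support lies in a finite union of closed cones, all of whose points other than the peaks have height less than $h$. The closure of the support is compact, so either $g=0$ or $h(g)<h(f)$. Since $h$ takes nonnegative integer values on the nonzero elements of $\WW'$, we conclude by induction.
\end{proof}

From now until the end of Section \ref{sec:tiles}, statements about $\VV_n^d$ assume $n\ge2$ and $1\le d\le n-1$.

\begin{corollary}\label{cor:additive}
The group $\VV_n^d$ is free of rank $a(n,d)$. The classes $[\Gamma_T]$ of the alternating trees with $d$ heads form a basis. The additive valuations are exactly the valuations that factor through $\VV_n^d$.
\end{corollary}

\begin{proof}
If $F$ is not a tree then $\Gamma_{B,F}$ is the polytope of a disconnected positroid, and all such polytopes have measure zero in $H_d$. If $T$ is a tree then $e_{B(T)}+C^\circ(T)$ is open in $H_d$, so the independence argument above shows that the $[\Gamma_T]$ stay independent in $\VV_n^d$. The kernel of $\PP_n^d\to\VV_n^d$ is therefore the span of the disconnected positroids.
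\end{proof}

\begin{example}
Let $n=4$ and $d=2$, and let $M_{ij}$ be the rank $2$ matroid whose only non-basis is $\{i,j\}$. The connected positroids are $U_{2,4}$, whose polytope is an octahedron, and $M_{12},M_{23},M_{34},M_{14}$, whose polytopes are square pyramids. The three alternating trees have arc sets $\{13,14,23\}$, $\{14,23,24\}$, and $\{12,14,34\}$. Their positroids are $M_{23}$, $M_{14}$, and $M_{34}$. In $\VV_4^2$ we have
\[
[\Gamma_{U_{2,4}}]=[\Gamma_{M_{23}}]+[\Gamma_{M_{14}}],
\qquad
[\Gamma_{M_{12}}]=[\Gamma_{M_{23}}]+[\Gamma_{M_{14}}]-[\Gamma_{M_{34}}].
\]
\end{example}

Let $M,M_1,\dots,M_s$ be connected positroids of rank $d$. We say that the polytopes $\Gamma_{M_i}$ \emph{dissect} $\Gamma_M$ if their union is $\Gamma_M$ and their interiors are disjoint. Equivalently, $\sum_i[\Gamma_{M_i}]=[\Gamma_M]$ in $\VV_n^d$.

For each alternating tree $T$ with $d$ heads, choose a point $p_T$ in the interior of $\Gamma_T$. We take it close enough to $e_{B(T)}$ that every $\Gamma_{T'}$ containing $p_T$ also contains $e_{B(T)}$. We also require $p_T(I)\notin\ZZ$ for all proper nonempty cyclic intervals $I$.

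\begin{corollary}\label{cor:test}
The polytopes $\Gamma_{M_i}$ dissect $\Gamma_M$ if and only if each point $p_T$ in $\Gamma_M$ lies in exactly one of them, and each point $p_T$ outside $\Gamma_M$ lies in none of them.
\end{corollary}

\begin{proof}
By Theorem \ref{th:ARW}(1), each element of $\PP_n^d$ is constant on a neighborhood of $p_T$ in $H_d$. So evaluation at $p_T$ is well defined on $\VV_n^d$. If $p_T\in\Gamma_{T'}$ and $T'\ne T$, then $B(T')\ne B(T)$ by Lemma \ref{lem:disjoint}, and therefore $\hgt(B(T))<\hgt(B(T'))$. The matrix of evaluations on the basis $[\Gamma_{T'}]$ is thus unitriangular, and the evaluations determine an element of $\VV_n^d$.
\end{proof}

\section{The topology of weighted non-crossing partitions}\label{sec:top}

We identify a poset with its order complex when speaking of its topology. We use three standard facts, which can be found in \cite[Sections 9 and 10]{Bj2}.
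\begin{itemize}
\item A poset is contractible if it has an element $a$ and an order-preserving self-map $\varphi$ with $x\le\varphi(x)\ge a$ for all $x$.
\item Attaching cones to a contractible complex along subcomplexes $Y_i$ gives a complex homotopy equivalent to the wedge of the suspensions of the $Y_i$.
\item The union of two $k$-connected complexes with $(k-1)$-connected intersection is $k$-connected.
\end{itemize}
We call a complex \emph{$k$-spherical} if it is homotopy equivalent to a wedge of $k$-spheres, possibly none. The empty complex is $(-1)$-spherical. A $k$-dimensional complex is $k$-spherical if and only if it is $(k-1)$-connected.

Fix $B\subseteq[n]$. A \emph{$B$-inversion} of a partition is a pair $i<j$ in the same block with $i\notin B$ and $j\in B$. For $\sigma\in NC_n$ let
\[
\II_B(\sigma)=\{\pi\in NC_n \mid \pi<\sigma,\text{ and $\pi$ has a $B$-inversion}\}.
\]

\begin{lemma}\label{lem:inv}
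If $\sigma$ has rank $m$ and has a $B$-inversion, then $\II_B(\sigma)$ is $(m-2)$-spherical.
\end{lemma}

\begin{proof}
We use induction on $m\ge1$. If $m=1$ the poset is empty. Let $m\ge2$. Some block $S$ of $\sigma$ has a $B$-inversion, so it has one whose elements $i<j$ are consecutive in $S$. Let $a\in\II_B(\sigma)$ be the partition whose only non-singleton block is $\{i,j\}$.

The chord $ij$ lies on the boundary of the convex hull of $S$. Hence, for $\pi\le\sigma$, merging the blocks of $\pi$ that contain $i$ and $j$ creates no crossing, and the result is $\pi\vee a$. It follows that
\[
D=\{\tau\in\II_B(\sigma)\mid\tau\vee a=\sigma\}
\]
consists of partitions of rank $m-1$. The map $\pi\mapsto\pi\vee a$ sends $\II_B(\sigma)-D$ to itself and shows that this poset is contractible.

We recover $\II_B(\sigma)$ by attaching, for each $\tau\in D$, a cone over $\II_B(\tau)$. Each $\II_B(\tau)$ is $(m-3)$-spherical by induction, so $\II_B(\sigma)$ is $(m-2)$-spherical.
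\end{proof}

For $\pi\in NC_n$ and a $d$-subset $B$, let $\pi^B\in NC_n^d$ be the partition $\pi$ with weights $w(S)=|B\cap S|$. We identify the minimal elements of $NC_n^d$ with the $d$-subsets $B$. The elements above $B$ are exactly the $\pi^B$, and they form a copy of $NC_n$.

\begin{theorem}\label{th:CM}
The poset $NC_n^d\cup\{\widehat0\}$ is homotopy Cohen--Macaulay. That is, each of its open intervals is $k$-spherical, where $k$ is the dimension of that interval.
\end{theorem}

\begin{proof}
An interval whose lower end is not $\widehat0$ is isomorphic to an interval of $NC_n$, which is shellable by a theorem of Bj\"orner and Edelman \cite{Bj1}.

Now consider $(\widehat0,y)$, where $y=(\sigma,w)$ and $\sigma$ has rank $m$. This interval has dimension $m-1$, and it is empty if $m=0$. Let $m\ge1$. List the minimal elements $B_1,\dots,B_s$ below $y$ in order of weakly increasing height. The order complex of $(\widehat0,y)$ is the union of the cones
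\[
U_k=\{\pi^{B_k}\mid\pi<\sigma\}.
\]

Let $B=B_k$ and $\pi\le\sigma$. If $\pi$ has a $B$-inversion $i<j$, then $B-\{j\}\cup\{i\}$ lies below $\pi^B$ and has smaller height than $B$. If $\pi$ has none, then $B$ consists of the smallest elements of each block, so every other minimal element below $\pi^B$ has larger height. Therefore $\pi^B$ lies above one of $B_1,\dots,B_{k-1}$ if and only if $\pi$ has a $B$-inversion.

In particular, for $k\ge2$ the partition $\sigma$ has a $B_k$-inversion, and
\[
U_k\cap(U_1\cup\dots\cup U_{k-1})\cong\II_{B_k}(\sigma)
\]
as simplicial complexes. By Lemma \ref{lem:inv} this intersection is $(m-3)$-connected. By induction on $k$, the union $U_1\cup\dots\cup U_k$ is $(m-2)$-connected. Taking $k=s$ finishes the proof.
\end{proof}

\begin{theorem}\label{th:betti}
For $n\ge2$, the complex $X_n^d$ is homotopy equivalent to a wedge of $a(n,d)$ spheres of dimension $n-2$.
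\end{theorem}

\begin{proof}
By Theorem \ref{th:CM} it is homotopy equivalent to a wedge of some number $\beta(n,d)$ of such spheres. Put $\beta(u)=\sum_{n\ge2}\sum_d\beta(n,d)t^du^n$.

Let $\nu(y)=-\mu(\widehat0,y)$, where $\mu$ is the M\"obius function. The function $\nu$ on $NC_n^d$ is characterized by $\sum_{y'\le y}\nu(y')=1$ for all $y$. Write $\nu_{n,d}=\nu(\widehat1)$. Then $\nu_{1,0}=\nu_{1,1}=1$. For $n\ge2$, the number $\mu(\widehat0,\widehat1)$ is the reduced Euler characteristic of $X_n^d$, so $\nu_{n,d}=(-1)^{n-1}\beta(n,d)$.

The elements of $NC_n^d$ below $(\pi,w)$ form the product of the posets $NC_{|S|}^{w(S)}$ over the blocks $S$. Hence $\nu(\pi,w)=\prod_S\nu_{|S|,w(S)}$. Setting $\kappa_n=\sum_d\nu_{n,d}t^d$ and summing over all weighted partitions, we get
\[
\sum_{\pi\in NC_n}\prod_{S\in\pi}\kappa_{|S|}=1+t+\dots+t^n.
\]
So Theorem \ref{th:speicher} applies with $m(x)=1/((1-x)(1-tx))$. Substituting $x=u/\kappa(u)$ gives
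\[
(\kappa(u)-u)(\kappa(u)-tu)=\kappa(u).
\]
Now $\kappa(-u)=1-(1+t)u-\beta(u)$, so this equation becomes $\beta=(u+\beta)(tu+\beta)$. Comparing with \eqref{eq:A}, we obtain $\beta=A$.
\end{proof}

\section{Positroid spheres}\label{sec:spheres}

Fix an orientation of $H_d$, and let $M$ be a connected positroid of rank $d$ on $[n]$. To a complete flag of faces $Q_0\subset\dots\subset Q_{n-1}=\Gamma_M$ we assign the sign of the orientation of the simplex spanned by their barycenters, in this order. By Theorem \ref{th:embed}, the faces $Q_0,\dots,Q_{n-2}$ form a facet of $X_n^d$. The signed sum of these facets is a fundamental cycle $\zeta_M$ of the positroid sphere of $M$. As $X_n^d$ has dimension $n-2$, its top homology is its group of top cycles, and we regard $\zeta_M$ as an element of $\widetilde H_{n-2}(X_n^d;\ZZ)$.

\begin{theorem}\label{th:spheres}
There is an isomorphism
\[
\zeta:\VV_n^d\longrightarrow\widetilde H_{n-2}(X_n^d;\ZZ)
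\]
sending $[\Gamma_M]$ to $\zeta_M$ for every connected positroid $M$. In particular:
\begin{enumerate}
\item The spheres of the alternating trees with $d$ heads form a basis of the homology.
\item A relation $\sum c_M\zeta_M=0$ holds if and only if $\sum c_M[\Gamma_M]=0$ almost everywhere on $H_d$.
\item The polytopes $\Gamma_{M_1},\dots,\Gamma_{M_s}$ dissect $\Gamma_M$ if and only if $\zeta_M=\zeta_{M_1}+\dots+\zeta_{M_s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we construct $\zeta$, using flag functionals in the manner of Hadwiger \cite{Had}. Let $L$ be a hyperplane in an affine space $L'$, and let $v$ be a direction in $L'$ transverse to $L$. For an integer combination $f$ of indicator functions of polytopes in $L'$, define its \emph{jump} across $L$ by
\[
Jf(q)=\lim_{\varepsilon\to0^+}\big(f(q+\varepsilon v)-f(q-\varepsilon v)\big),\qquad q\in L.
\]
If $f$ vanishes almost everywhere on $L'$, then it vanishes outside finitely many hyperplanes, so $Jf$ vanishes almost everywhere on $L$. If $Q$ is a full-dimensional polytope in $L'$ and $Q\cap L$ is a facet of $Q$, then $J[Q]=\pm[Q\cap L]$ almost everywhere, with a plus sign when $v$ points into $Q$. For every other polytope, $J[Q]=0$ almost everywhere. (When $L$ is a point, ``almost everywhere'' means at that point.)

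A facet $c$ of $X_n^d$ gives a flag of affine spaces $L_0\subset\dots\subset L_{n-2}\subset L_{n-1}=H_d$. Choose directions $v_k$ in $L_k$ transverse to $L_{k-1}$, such that $(v_1,\dots,v_{n-1})$ is positively oriented. Taking jumps across $L_{n-2},\dots,L_0$ in turn defines a homomorphism $h_c:\VV_n^d\to\ZZ$.

We have $h_c([\Gamma_M])=0$ unless the $L_k$ are the affine spans of a flag of faces $Q_k$ of $\Gamma_M$. In that case, let $b_k$ be the barycenter of $Q_k$. The vector $b_k-b_{k-1}$ points from $Q_{k-1}$ into $Q_k$, so $h_c([\Gamma_M])$ is the sign of the flag. Thus $\zeta(f)=\sum_c h_c(f)\,c$ is a homomorphism with $\zeta([\Gamma_M])=\zeta_M$. Its values are cycles, since the $[\Gamma_M]$ generate $\VV_n^d$.

Next we attach a facet $c_T$ of $X_n^d$ to each alternating tree $T$. The faces of $\Gamma_T$ containing $e_{B(T)}$ are the polytopes $\Gamma_{B(T),F}$ with $F\subseteq T$. List the arcs $i\to j$ of $T$ in weakly increasing order of $j-i$, and let $\pi_k$ be the partition of $[n]$ into the components of the first $k$ arcs. Then
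\[
c_T:\quad \pi_0^{B(T)}<\pi_1^{B(T)}<\dots<\pi_{n-2}^{B(T)}
\]
is a flag of faces of $\Gamma_T$, so $h_{c_T}([\Gamma_T])=\pm1$.

Let $i\to j$ be the $k$th arc of $T$. An arc of $T$ with exactly one endpoint in $\{i,\dots,j\}$ cannot cross $i\to j$, so it has tail $i$ or head $j$, and it comes later in the list. Hence the block $S$ of $\pi_k$ containing $i$ and $j$ has minimum $i$ and maximum $j$.

Suppose that $c_T$ is also a flag of faces of $\Gamma_{T'}$. If $B(T')=B(T)$, then for each $k\le n-1$ the tree $T'$ has a subforest with components $\pi_k$. Its component on $S$ is an alternating tree, so it contains $i\to j$ by Lemma \ref{lem:trees}. Thus $T'=T$. If $B(T')\ne B(T)$, then $e_{B(T)}$ is a vertex of $\Gamma_{T'}$ other than the highest one, so $\hgt(B(T))<\hgt(B(T'))$.

The matrix $\big(h_{c_T}([\Gamma_{T'}])\big)$ is therefore triangular, with diagonal entries $\pm1$. It follows that the cycles $\zeta([\Gamma_T])$ form a basis of a direct summand of the homology, of rank $a(n,d)$. By Theorem \ref{th:betti} the homology is free of the same rank, so this summand is everything. By Corollary \ref{cor:additive}, $\zeta$ sends a basis to a basis.
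\end{proof}

\section{Relations among positroid tiles}\label{sec:tiles}

We now give a presentation of $\VV_n^d$, and hence of the homology of $X_n^d$, by local relations. Consider the two operations
\[
a\circ b=a+b,\qquad a\bullet b=a+b-1.
\]

\begin{definition}
An \emph{expression} of type $(d,n)$ is a complete bracketing $\tau$ of the word $x_1x_2\cdots x_{n-1}$ in which $d-1$ of the products are $\bullet$ and the others are $\circ$. Its \emph{tile} $\Gamma_\tau$ is the set of $x\in H_d$ at which every subexpression takes a value in $[0,1]$. This includes the variables and the whole expression, whose value is $1-x_n$.
\end{definition}

These are the positroid tiles of \cite{LPW, PSW}. To explain this, recall that a \emph{plabic graph} is a graph in a disk with $n$ boundary leaves and with black and white internal vertices. An orientation is \emph{perfect} if each white vertex has exactly one incoming edge and each black vertex has exactly one outgoing edge. The sets of boundary sources of the perfect orientations are the bases of a positroid \cite{Pos}, \cite[Proposition 6.1]{ARW}.

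\begin{lemma}\label{lem:tile}
Every tile is the polytope of a connected positroid. For every alternating tree $T$, the polytope $\Gamma_T$ is a tile.
\end{lemma}

\begin{proof}
View $\tau$ as a trivalent plabic tree with root leaf $n$, in which $\circ$ is white and $\bullet$ is black. The inequalities defining $\Gamma_\tau$ give integer bounds on sums of consecutive variables. Such a system is totally unimodular, so $\Gamma_\tau$ is a $0/1$ polytope. Given a $0/1$ point of it, direct an edge towards the root if the corresponding subexpression has value $1$, and away from the root otherwise. This is a bijection with the perfect orientations, under which the point is the indicator vector of the source set. So $\Gamma_\tau$ is a positroid polytope.

To find an interior point, give $\tau$ the value $1/2$ and work down from the root. If a subexpression has value $y\in(0,1)$, give both of its arguments the value $y/2$ in the case of $\circ$, and $(1+y)/2$ in the case of $\bullet$. Hence the positroid is connected.

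Now draw $T$ inside the disk, join each vertex $i$ to the boundary point $i$, and color the heads white and the tails black. In a perfect orientation, the edges of $T$ directed from tail to head form a matching, and each matching arises once. By Proposition \ref{prop:forest}, the source sets give the vertices of $\Gamma_T$. The source sets do not change if we suppress vertices of degree two, and split those of degree above three into trivalent vertices of the same color. This produces an expression with tile $\Gamma_T$.
\end{proof}

\begin{theorem}\label{th:tiles}
The map $\tau\mapsto[\Gamma_\tau]$ identifies $\VV_n^d$ with the abelian group generated by the expressions of type $(d,n)$, subject to the relations
\begin{align}
(a\circ b)\circ c&=a\circ(b\circ c),\label{eq:r1}\\
(a\bullet b)\bullet c&=a\bullet(b\bullet c),\label{eq:r2}\\
(a\bullet b)\circ c+(a\circ b)\bullet c&=a\bullet(b\circ c)+a\circ(b\bullet c).\label{eq:r3}
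\end{align}
Here $a,b,c$ are subexpressions, the sums are formal, and the rest of the expression is the same in all the terms of a relation.
\end{theorem}

\begin{proof}
In each relation all the terms have the same value, so their tiles differ only in the constraint on the inner product. In \eqref{eq:r1} and \eqref{eq:r2} this constraint follows from the others, so the two tiles are equal. On the left of \eqref{eq:r3} the constraints are $1\le a+b\le2$ and $0\le a+b\le1$. On the right they are $0\le b+c\le1$ and $1\le b+c\le2$. Since $a,b,c\in[0,1]$, both sides equal, almost everywhere, the indicator function of the polytope with no inner constraint. So the map is well defined. It is surjective by Lemma \ref{lem:tile} and Corollary \ref{cor:additive}.

Use each relation to rewrite its first term in terms of the others. Consider two statistics of an expression: the sum over all products of the number of variables in the left argument, and the sum of the depths of the products $\bullet$. Every rewriting step produces terms which either have a smaller first statistic, or have the same first statistic and a smaller second one. So the process ends, and the presented group is generated by the expressions that cannot be rewritten.

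In such an expression the left argument of $\circ$ is a variable, and the left argument of $\bullet$ is a variable or a $\circ$-product. Weight each variable by $u$ and each $\bullet$ by $t$. The generating function $N$ of these expressions satisfies $N=u+uN+t(u+uN)N$, which is \eqref{eq:N}. So there are $a(n,d)$ of them of type $(d,n)$. A surjection from an abelian group with $a(n,d)$ generators onto a free abelian group of rank $a(n,d)$ is an isomorphism.
\end{proof}

\begin{corollary}
Any two dissections of a connected positroid polytope into tiles differ, as formal sums of tiles, by an integer combination of the relations \eqref{eq:r3}.
\end{corollary}

Relations \eqref{eq:r1}--\eqref{eq:r3} say that every linear combination of two formal products $\circ$ and $\bullet$ is associative. They define the operad of two compatible associative products, studied by Strohmayer \cite{Str} and Dotsenko \cite{Dot}. Its Narayana dimension formula is due to Dotsenko. Theorem \ref{th:tiles} realizes this operad by positroid polytopes.

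\section{Valuations and free probability}\label{sec:free}

Let $v(n)$ be the rank of $\bigoplus_d\PP_n^d$, which is the number of independent valuations on positroids on $[n]$. Define $s_k$ by
\[
s(x)=\sum_{k\ge0}s_kx^k=\frac{3-x-\sqrt{1-6x+x^2}}2=1+x+2x^2+6x^3+22x^4+90x^5+\cdots,
\]
so that $s_1,s_2,\dots$ are the large Schr\"oder numbers. We write $\Cat_k$ for the $k$th Catalan number.

\begin{theorem}\label{th:count}
Let $\kappa_1=2$ and $\kappa_k=\Cat_{k-1}$ for $k\ge2$. Then
\[
v(n)=\sum_{\pi\in NC_n}\prod_{S\in\pi}\kappa_{|S|}=\sum_{k=0}^n\binom nk s_k.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:basis}, $v(n)$ counts marked forests. A marked forest consists of a non-crossing partition, an alternating tree on each non-singleton block, and a decision for each singleton of whether it lies in $B$. By Lemma \ref{lem:trees} there are $\Cat_{k-1}$ alternating trees on $k$ vertices. This gives the first formula.

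In the same way, unmarked alternating forests are counted by the series $m(x)$ of Theorem \ref{th:speicher} for $\kappa(u)=1+c(u)$, where $c(u)=\sum_{k\ge1}\Cat_{k-1}u^k$. Since $u=c-c^2$, we get $xm=(m-1)(2-m)$, and so $m(x)=s(x)$. The second formula follows by first choosing the isolated vertices that lie in $B$.
\end{proof}

The sequence $v(n)$ begins $2,5,16,63,286,1421,\dots$. For comparison, the number of positroids is $\sum_k\binom nk k!$, which begins $2,5,16,65,326,1957,\dots$ \cite[Theorem 10.4]{ARW}.

If the numbers $m_n$ of Theorem \ref{th:speicher} are the moments of a random variable, then the $\kappa_n$ are by definition its \emph{free cumulants}. Using all set partitions in place of $NC_n$ defines the classical cumulants.

Derksen and Fink \cite[Section 1]{DF} computed the ranks of the groups of valuations and of additive valuations on all matroids. Summed over $d$, they have exponential generating functions $e^x/(1-x)$ and $\log(e^x/(1-x))$. These ranks are thus the moments and the classical cumulants of $1+\Exp(1)$.

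The gamma laws have free analogues in the free Meixner family \cite{Ans, BB}. The one corresponding to $\Exp(1)$, which we call the \emph{free exponential law}, has density
\begin{equation}\label{eq:density}
\frac{\sqrt{6x-x^2-1}}{2\pi x^2},\qquad 3-2\sqrt2\le x\le3+2\sqrt2.
\end{equation}

\begin{theorem}\label{th:free}
Let $Z$ have the free exponential law. The $n$th moment of $1+Z$ is the number of independent valuations on positroids on $[n]$. Its $n$th free cumulant is the number of independent additive valuations. In particular,
\[
\lim_{n\to\infty}v(n)^{1/n}=4+2\sqrt2.
\]
\end{theorem}

\begin{proof}
The function
\[
\frac{s(1/z)}z=\frac{3z-1-\sqrt{z^2-6z+1}}{2z^2}
\]
is holomorphic outside $[3-2\sqrt2,3+2\sqrt2]$, since the singularity at $0$ is removable. Multiply it by $z^k$, integrate around a large circle, and shrink the circle onto this interval. This shows that $s_k$ is the $k$th moment of \eqref{eq:density}.

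By Theorem \ref{th:count}, the moments of $1+Z$ are the numbers $v(n)$, and its free cumulants are $2,\Cat_1,\Cat_2,\dots$. For $n\ge2$, Corollary \ref{cor:additive} shows that there are $\sum_d a(n,d)=\Cat_{n-1}$ independent additive valuations, and for $n=1$ there are two. The limit is the right endpoint of the support of $1+Z$.
\end{proof}

\end{document}
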